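\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\bar{\mathbb{Q}}}
\newcommand{\Zbar}{\bar{\mathbb{Z}}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\im}{\operatorname{Im}}
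\newcommand{\ang}[1]{\langle #1\rangle}

\title[Rank stability and existential definability]{Rank stability and existential definability: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Earlier work is discussed in \S\ref{sec:history}, and the notion of a diophantine set is recalled in \S\ref{sec:exist}. This note gives a short proof of the following result of Mazur, Rubin and Shlapentokh.

\begin{theorem}[{\cite[Theorem 1.1]{MRS}}]\label{thm:MRS}
Let $A$ be an abelian variety over a number field $K$ with infinitely many $K$-rational points, and let $\bL$ be an algebraic extension of $K$ for which $A(\bL)/A(K)$ is torsion. Assume that $\bL$ is
\begin{enumerate}
\item a number field, or
\item totally real, or
\item of degree two over a totally real field.
\end{enumerate}
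Then the ring of integers $\oo_K$ is diophantine over $\oo_\bL$.
\end{theorem}

In each of the three cases $\bL$ is a finite extension of a totally real field. We use nothing else about $\bL$, so one argument covers all three and proves more (Theorem \ref{thm:main}).

The argument has two steps. Given a nonzero $g\in\Z[X]$, points of $A$ near the origin provide a diophantine condition on $\alpha\in\oo_\bL$ that holds for all but finitely many rational integers and implies
\[
g(\alpha)\mid \sigma\alpha-\alpha\quad\text{for all }\sigma\in\Gal(\Qbar/K).
\]
The second step is to choose $g$ so that these divisibilities force $\alpha\in K$.

The idea of the second step is easiest to see when $\bL$ is a number field, Galois over $\Q$. Put $\beta=\sigma\alpha$. If $j\in\oo_\bL$ is a root of $g$, then $j-\alpha$ and $j-\beta$ divide each other, so
\[
\Nm_{\bL/\Q}(j-\alpha)^2=\Nm_{\bL/\Q}(j-\beta)^2 .
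\]
If the roots of $g$ fill a large enough grid, this is a polynomial identity in the coordinates of $j$. Setting $j=\alpha$ then gives $\beta=\alpha$. In general we take norms to the maximal CM field instead of to $\Q$. The two norms then have a real ratio, and that is enough.

\part{Existential definability and rank stability}

\section{Earlier work over rings of algebraic integers}\label{sec:history}

The method of forcing an algebraic integer into a subfield by a congruence with a large modulus goes back to Denef and Lipshitz \cite{DL,Den}. Elliptic curves whose rank does not grow were brought into the subject by Denef \cite{Den}. Their use was developed by Poonen \cite{Po02}, by Cornelissen, Pheidas and Zahidi \cite{CPZ}, who also used abelian varieties, and by Shlapentokh \cite{Sh08,Sh09}. Criteria of this kind are part of the negative solution of Hilbert's Tenth Problem for the integers of every number field \cite{KP,ABHS}.

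The proof of Theorem \ref{thm:MRS} in \cite{MRS} works with N\'eron models and their conormal bundles, and has a separate norm estimate for each of the three cases. The infinite cases also use the Hasse--Minkowski theorem, and case (3) uses the unit ranks of a twisted multiplicative group.

The closest work to ours is Poonen's note \cite{Po25}, which gives a much shorter proof of case (1). It encodes numerator ideals by pairs of generators, and approximates integers along $p$-adic analytic arcs using a generically chosen local parameter. It concludes with an archimedean estimate that depends on $[\bL:\Q]$, so it does not reach the infinite cases.

\subsection*{What is simplified}
\begin{itemize}
\item The norm estimates are replaced by one polynomial identity (Proposition \ref{prop:capture}). The only archimedean inequality in the proof is $2/3<1$.
\item Conormal bundles, analytic arcs and generic parameters are replaced by one matrix equation, read off from the local ring of $A$ at the origin (Lemma \ref{lem:mult}).
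\item No ideal has to be encoded. Congruences are expressed by fractions $bt/(1+at)$.
\end{itemize}
We need no sums of squares, and neither the unit theorem nor the Mordell--Weil theorem.

\subsection*{What is borrowed}
The overall plan is that of the papers above, including the requirement that a polynomial in $\alpha$ divide the modulus. Taking the modulus and the approximation from independent points follows \cite{Po25}. Our matrix equation is a variant of the relation $\partial Q=\alpha\,\partial P$ of \cite{MRS}, and the two-prime argument of Lemma \ref{lem:Gamma} comes from \cite[\S13]{MRS}. Lemma \ref{lem:field} is due to Denef and Lipshitz \cite{DL,Den}. Lemma \ref{lem:real} is classical, and is used for definability in \cite[\S15]{MRS} and by Springer \cite{Sp}. All of these are proved below. We have not seen the proof of Proposition \ref{prop:capture}, or the full generality of Theorem \ref{thm:main}, elsewhere.

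\section{Main theorem: finite extensions of totally real fields}\label{sec:main}

All fields of algebraic numbers are taken inside $\Qbar\subset\C$. As in \cite{MRS}, a boldface letter signals that the degree over $\Q$ may be infinite.

\begin{theorem}\label{thm:main}
Let $\bL$ be a finite extension of a totally real field, $\bK$ a subfield of $\bL$, and $A$ an abelian variety over $\bK$ with $A(\bL)/A(\bK)$ torsion. Suppose that $A$ is defined over a number field $k\subset\bK$ for which $A(k)$ is infinite. Then:
\begin{enumerate}
\item there is a set $D$, diophantine over $\oo_\bL$, with $\Z\subset D\subset\oo_\bK$;
\item if $\bK$ is a number field, then $\oo_\bK$ is diophantine over $\oo_\bL$.
\end{enumerate}
\end{theorem}

Taking $k=\bK=K$ gives Theorem \ref{thm:MRS}. A suitable $k$ exists whenever $A(\bK)$ has a point of infinite order, so Theorems 3.1 and 3.5 of \cite{MRS} are also special cases. The proof occupies \S\S\ref{sec:exist}--\ref{sec:proof}. Appendix \ref{sec:uniform}, which is not needed for it, shows that the defining equations can be chosen uniformly in $\bL$.

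The following corollary applies, for instance, to the cyclotomic $\Z_p$-extension of an arbitrary number field.

\begin{corollary}
Let $\bL$ be a finite extension of a totally real field. If some abelian variety $A$ over $\bL$ satisfies $0<\dim_\Q A(\bL)\otimes\Q<\infty$, then $\Z$ is diophantine over $\oo_\bL$.
\end{corollary}

\begin{proof}
Choose a number field $K\subset\bL$ over which $A$ and a maximal independent set of points of $A(\bL)$ are defined. By Theorem \ref{thm:main}, $\oo_K$ is diophantine over $\oo_\bL$. By \cite{KP,ABHS}, $\Z$ is diophantine over $\oo_K$. Combine the two definitions.
\end{proof}

\section{Existential definitions and congruences}\label{sec:exist}

\subsection*{Unknowns in the field}

\begin{definition}
A set $S\subset\oo_\bL$ is \textbf{diophantine over} $\oo_\bL$ if there is a finite system of polynomial equations over $\oo_\bL$, in an unknown $\alpha$ and some auxiliary unknowns, that is solvable in $\oo_\bL$ exactly when $\alpha\in S$.
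\end{definition}

\begin{lemma}\label{lem:field}
The same sets are obtained if the coefficients, and any of the auxiliary unknowns, are allowed to lie in $\bL$.
\end{lemma}

\begin{proof}
Write each unknown in $\bL$ as a quotient of two unknowns in $\oo_\bL$, and clear denominators. It remains to express that a denominator $x\in\oo_\bL$ is nonzero. This holds if and only if
\[
(2y-1)(3z-1)=xw
\]
has a solution $y,z,w\in\oo_\bL$. Indeed, the left side never vanishes, since $1/2$ and $1/3$ are not integral. Conversely, a nonzero $x$ divides some integer $2^en$ with $n$ odd, and we can choose $y,z\in\Z$ with $n\mid 2y-1$ and $2^e\mid 3z-1$.
\end{proof}

\subsection*{Congruences modulo an element of the field}

Let $\Zbar$ be the ring of all algebraic integers. A \emph{valuation} will mean an extension to $\Qbar$ of some $p$-adic valuation, with $v(0)=\infty$. For $a,b\in\Zbar$, the notation $a\mid b$ means $b\in a\Zbar$. This holds if and only if $v(b)\ge v(a)$ for every valuation $v$ with $v(a)>0$.

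\begin{definition}
For $t\in\bL$, put
\[
\ang{t}:=\Bigl\{\frac{bt}{1+at}\;:\;a,b\in\oo_\bL,\ 1+at\neq0\Bigr\}.
\]
\end{definition}

Thus $y\in\ang t$ if and only if
\begin{equation}\label{eq:ang}
z(1+at)=1\quad\text{and}\quad y=btz\qquad\text{for some }a,b\in\oo_\bL,\ z\in\bL .
\end{equation}

\begin{lemma}\label{lem:ang}
\begin{enumerate}
\item Let $y\in\ang t$, and let $v$ be a valuation with $v(t)>0$. Then $v(\sigma y)\ge v(t)$ for every automorphism $\sigma$ of $\Qbar$ fixing $t$. In particular $v(y)\ge v(t)$.
\item Let $k\subset\bL$ be a number field and $t\in k^\times$. If a sequence $y_n\in k$ tends to $0$ in $k_\pp$ for every prime $\pp$ of $k$, then $y_n\in\ang t$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\sigma y=\sigma(b)t/(1+\sigma(a)t)$, and the denominator has valuation $0$.

(2) Choose a rational integer $c\ge2$ in $t\oo_k$. For large $n$, the element $y_n/c$ is integral at the finitely many primes dividing $c$. The ideal $\{e\in\oo_k: ey_n/c\in\oo_k\}$ is then prime to $c$, so it contains an element $1+ac$ with $a\in\oo_k$. This element is nonzero because $c$ is not a unit. Hence $y_n=bc/(1+ac)$ with $b\in\oo_k$, and this lies in $\ang t$ because $c\in t\oo_k$.
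\end{proof}

\part{Proof of the main theorem}

\section{Recognizing a subring by divisibility}\label{sec:capture}

Let $\bT$ be the field of all totally real algebraic numbers, and let $\bM:=\bT(i)$. Both are Galois over $\Q$. Put
\[
U:=\{u\in\Qbar^\times : u\text{ and }u^{-1}\text{ both lie in }1+3\Zbar\}.
\]
This is a multiplicative group, stable under $\Gal(\Qbar/\Q)$.

\begin{lemma}\label{lem:real}
Every $u\in U\cap\bM$ is real.
\end{lemma}

\begin{proof}
Let $w:=u/\bar u\in U$. Since $u=x+iy$ with $x,y\in\bT$, each conjugate of $w$ has the form $(x'+iy')/(x'-iy')$ with $x',y'$ real, and so has absolute value $1$. All conjugates of the algebraic integer $(w-1)/3$ therefore have absolute value at most $2/3$. Its norm to $\Q$ must be $0$, so $w=1$.
\end{proof}

\begin{proposition}\label{prop:capture}
Let $\bL$ be a finite extension of a totally real field. There is a nonzero $g\in\Z[X]$ with the following property. If $\bK\subset\bL$ is a subfield, $\alpha\in\oo_\bL$, and
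\[
g(\alpha)\mid\sigma\alpha-\alpha\quad\text{for all }\sigma\in\Gal(\Qbar/\bK),
\]
then $\alpha\in\oo_\bK$.
\end{proposition}

\begin{proof}
Choose a number field $E$, Galois over $\Q$ and containing $i$, such that $\bL\subset\Omega:=\bT E$. Then $\Omega$ is Galois over $\Q$ and has finite degree $n$ over $\bM$. Write $\Nm$ for the norm from $\Omega$ to $\bM$. Fix a basis $\omega_1,\dots,\omega_{2n}$ of $\Omega$ over $\bT$ consisting of algebraic integers, and let
\[
J:=\Bigl\{\sum_s x_s\omega_s \;:\; x_1,\dots,x_{2n}\in\{0,1,\dots,2n\}\Bigr\}.
\]
Take $g$ to be $3$ times a monic polynomial in $\Z[X]$ that vanishes on $J$.

Suppose that $\alpha$ satisfies the hypothesis, and that $\beta:=\sigma\alpha\ne\alpha$ for some $\sigma\in\Gal(\Qbar/\bK)$. Note that $\beta\in\Omega$. Applying $\sigma$ to $g(\alpha)\mid\sigma^{-1}\alpha-\alpha$, we see that
\begin{equation}\label{eq:both}
g(\alpha)\mid\alpha-\beta\qquad\text{and}\qquad g(\beta)\mid\alpha-\beta .
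\end{equation}
For $x\in\Omega$ define
\[
\Phi(x):=\Nm(x-\beta)\,\overline{\Nm(x-\alpha)} .
\]

Let $j\in J$. By \eqref{eq:both}, both $3(j-\alpha)$ and $3(j-\beta)$ divide $\alpha-\beta$. In particular they are nonzero, and
\[
u:=\frac{j-\beta}{j-\alpha}=1+\frac{\alpha-\beta}{j-\alpha}
\qquad\text{and}\qquad
u^{-1}=1-\frac{\alpha-\beta}{j-\beta}
\]
lie in $1+3\Zbar$. Thus $u\in U$, so $\Nm(u)\in U\cap\bM$. By Lemma \ref{lem:real}, $\Phi(j)=\Nm(u)\,|\Nm(j-\alpha)|^2$ is real.

Now write a general $x\in\Omega$ as $\sum_s x_s\omega_s$ with $x_s\in\bT$. Then
\[
\Nm(x-\alpha)=\prod_{\tau\in\Gal(\Omega/\bM)}\Bigl(\sum_s x_s\,\tau\omega_s-\tau\alpha\Bigr),
\]
and likewise for $\beta$. As the $x_s$ are real, $\im\Phi(x)$ is given by a polynomial of degree at most $2n$ in $x_1,\dots,x_{2n}$. This polynomial vanishes on the grid $\{0,\dots,2n\}^{2n}$, so it is zero. Hence $\Phi(x)$ is real for \emph{every} $x\in\Omega$.

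Finally, take $x:=\alpha+(\alpha-\beta)/(1+i)$. Then $x\neq\alpha$ and $x-\beta=(2+i)(x-\alpha)$, so
\[
\Phi(x)=(2+i)^n\,|\Nm(x-\alpha)|^2 .
\]
This is not real, because $(2+i)^n\ne(2-i)^n$ by unique factorization in $\Z[i]$. The contradiction shows that $\alpha$ is fixed by $\Gal(\Qbar/\bK)$.
\end{proof}

\section{Rational points near the origin}\label{sec:points}

Let $k\subset\bK\subset\bL$ and $A$ be as in Theorem \ref{thm:main}. Embed $A$ in $\PP^r$ over $k$ so that its origin is $O=(1:0:\dots:0)$. Let $A_0$ be the affine part of $A$ where the first homogeneous coordinate is nonzero. Write $x_1,\dots,x_r$ for the affine coordinates, and $\mathbf x(P)$ for the column vector of coordinates of a point $P$ of $A_0$. The $x_s$ generate the maximal ideal $\mm$ of the local ring of $A_{/k}$ at $O$.

We use two standard facts about abelian varieties.
\begin{itemize}
\item[(A)] For $m\in\Z$, pullback by the multiplication map $[m]$ acts on $\mm/\mm^2$ as multiplication by $m$ (see \cite[\S4]{Mum}).
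\item[(B)] For all but finitely many primes $p$, the given projective model of $A$ has good reduction at every valuation $v$ above $p$. Reduction at $v$ is then a homomorphism on $A(\Qbar)$, and every torsion point in its kernel has $p$-power order (see \cite[Theorem C.1.4]{HS}).
\end{itemize}

\begin{definition}
Fix two distinct primes $p,q$ as in (B), and put
\[
\Gamma:=\{P\in A_0(\bL) : x_1(P),\dots,x_r(P)\in\ang{pq}\}.
\]
\end{definition}

\begin{lemma}\label{lem:Gamma}
$\Gamma\subset A(\bK)$.
\end{lemma}

\begin{proof}
Let $P\in\Gamma$ and $\sigma\in\Gal(\Qbar/\bK)$. Some positive multiple of $P$ lies in $A(\bK)$, so $\sigma P-P$ is torsion. By Lemma \ref{lem:ang}(1), both $P$ and $\sigma P$ lie in the kernel of reduction at every valuation above $p$ or $q$. By (B), the order of $\sigma P-P$ is both a power of $p$ and a power of $q$. So $\sigma P=P$.
\end{proof}

\begin{lemma}\label{lem:seq}
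There is a sequence of points $P_n\ne O$ in $A(k)$ with the following properties.
\begin{enumerate}
\item Each Zariski neighborhood of $O$ contains $P_n$ for all large $n$.
\item For each $f\in\mm$ and $t\in k^\times$, we have $f(P_n)\in\ang t$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The infinite group $A(k)$ embeds in the compact metrizable group $\prod_\pp A(k_\pp)$, where $\pp$ runs over the primes of $k$. So some sequence of distinct points of $A(k)$ converges in this product. Let the $P_n$ be its successive differences. Then $P_n\neq O$, and $P_n\to O$ in every $A(k_\pp)$. This gives (1). It also gives $f(P_n)\to0$ in every $k_\pp$, so (2) follows from Lemma \ref{lem:ang}(2).
\end{proof}

\begin{lemma}\label{lem:mult}
Let $m\in\Z$ and $t\in k^\times$. There are $P,Q\in\Gamma$ with $P\ne O$, and an $r\times r$ matrix $B$ with entries in $\ang t$, such that
\[
\mathbf x(Q)=m\,\mathbf x(P)+B\,\mathbf x(P).
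\]
\end{lemma}

\begin{proof}
By (A), $x_s\circ[m]-mx_s$ lies in $\mm^2=\mm x_1+\dots+\mm x_r$ for each $s$. So there is a matrix $F$ with entries in $\mm$ such that
\[
\mathbf x\circ[m]=m\,\mathbf x+F\,\mathbf x
\]
on a Zariski neighborhood of $O$. Take $P=P_n$, $Q=[m]P_n$ and $B=F(P_n)$, with $n$ large. Lemma \ref{lem:seq}, applied to the functions $x_s$ and $x_s\circ[m]$ with modulus $pq$, gives $P,Q\in\Gamma$. Applied to the entries of $F$ with modulus $t$, it shows that $B$ has entries in $\ang t$.
\end{proof}

\section{The diophantine definition}\label{sec:proof}

Fix $g$ as in Proposition \ref{prop:capture}.

\begin{definition}
Let $Y$ be the set of $\alpha\in\oo_\bL$ for which there exist points $P,Q,R\in\Gamma$ with $P\neq O$, an entry $t$ of $\mathbf x(R)$, and an $r\times r$ matrix $B$ with entries in $\ang t$, such that
\begin{equation}\label{eq:Y}
t\in\ang{g(\alpha)}\qquad\text{and}\qquad \mathbf x(Q)=\alpha\,\mathbf x(P)+B\,\mathbf x(P).
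\end{equation}
\end{definition}

\begin{proposition}\label{prop:Y}
\begin{enumerate}
\item $Y$ is diophantine over $\oo_\bL$.
\item $Y$ contains every $m\in\Z$ with $g(m)\ne0$.
\item $Y\subset\oo_\bK$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Membership in $A_0(\bL)$ is given by polynomial equations, and membership in a set $\ang{\,\cdot\,}$ by \eqref{eq:ang}. The condition $P\ne O$ says that $\sum_s c_sx_s(P)=1$ for some $c_s\in\bL$. The condition that $t$ be an entry of $\mathbf x(R)$ says that $\prod_s(t-x_s(R))=0$. Now apply Lemma \ref{lem:field}.

(2) By Lemma \ref{lem:seq}, for large $n$ all coordinates of $R:=P_n$ lie in both $\ang{pq}$ and $\ang{g(m)}$. Let $t\in k^\times$ be a nonzero one. Lemma \ref{lem:mult} supplies $P$, $Q$ and $B$.

(3) Let $\alpha\in Y$ and $\sigma\in\Gal(\Qbar/\bK)$. By Lemma \ref{lem:Gamma}, $\sigma$ fixes $P$, $Q$ and $t$. Apply $\sigma$ to the equation in \eqref{eq:Y} and subtract:
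\begin{equation}\label{eq:diff}
(\sigma\alpha-\alpha)\,\mathbf x(P)=(B-\sigma B)\,\mathbf x(P).
\end{equation}
Let $v$ be a valuation with $v(g(\alpha))>0$. Lemma \ref{lem:ang}(1) shows first that $v(t)\ge v(g(\alpha))>0$, and then that all entries of $B$ and $\sigma B$ have valuation at least $v(t)$. Choose $s$ with $v(x_s(P))$ minimal; then $x_s(P)\neq0$, since $P\ne O$. Dividing row $s$ of \eqref{eq:diff} by $x_s(P)$ gives
\[
v(\sigma\alpha-\alpha)\ge v(t)\ge v(g(\alpha)).
\]
Thus $g(\alpha)\mid\sigma\alpha-\alpha$ for every $\sigma$, and $\alpha\in\oo_\bK$ by Proposition \ref{prop:capture}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D:=\{y-y':y,y'\in Y\}$. By Proposition \ref{prop:Y}, $D$ is diophantine and contained in $\oo_\bK$. It contains $\Z$, because $Y$ contains all sufficiently large integers. This proves (1).

If $\bK$ is a number field and $e_1,\dots,e_h$ is a $\Z$-basis of $\oo_\bK$, then $\oo_\bK=De_1+\dots+De_h$. This proves (2).
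\end{proof}

\appendix

\section{Uniformity in the extension}\label{sec:uniform}

The equations of \S\ref{sec:proof} depend on $\bL$ only through $g$. In \cite[Remark 3.2]{MRS} it is observed that one system of equations serves for all $\bL$ of bounded degree, and one for all $\bL$ in cases (2) and (3) of Theorem \ref{thm:MRS}. Both statements follow from the next proposition, whose proof does involve an estimate.

\begin{proposition}
For each $d\ge1$, a single polynomial $g$ has the property in Proposition \ref{prop:capture} for all fields $\bL$ of degree at most $d$ over a totally real field.
\end{proposition}

\begin{proof}
As before, it suffices to make \eqref{eq:both} impossible for algebraic integers $\alpha\neq\beta$ of degree at most $d$ over $\bT$. Here $n:=[\bT(\alpha,\beta):\bT]\le d^2$. We may treat each $n$ separately and multiply the resulting polynomials.

Let $J:=\{a+bi: a,b\in\{0,\dots,4n\}\}$, and let $g_0\in\Z[X]$ be monic and vanish on $J$. We take $g:=(Cg_0)^2$, for an integer $C$ depending only on $n$ that is specified below. Suppose that \eqref{eq:both} holds. With $\Nm$ now the norm from $\bT(\alpha,\beta)$ to $\bT$, put
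\[
\Delta:=\Nm(\alpha-\beta)\neq0,\qquad
h(X):=\Nm\bigl((X-\alpha)(X-\beta)\bigr)=\sum_{s=0}^{2n}h_sX^s\in\oo_\bT[X].
\]

Consider the following linear system, whose coefficients lie in $\oo_\bT$:
\[
\sum_{s=0}^{2n} y_s\,\im\bigl(j^s\,\overline{h(j)}\bigr)=0\qquad(j\in J).
\]
Let $y(X)=\sum_s y_sX^s$ be a real solution. Then $\im\bigl(y(z)\overline{h(z)}\bigr)$ is a polynomial of degree at most $4n$ in the real and imaginary parts of $z$. It vanishes on $J$, hence on $\C$. So the rational function $y/h$ takes only real values, and is therefore constant. Since $h$ is itself a solution, the system has rank $2n$.

Choose $J'\subset J$ indexing $2n$ independent equations, and put $H:=\prod_{j\in J'}h(j)$. As $h$ is monic, Cramer's rule gives a nonzero $\delta\in\oo_\bT$ such that each $\delta h_s$ is, up to sign, a maximal minor of these equations. For $\tau\in\Gal(\Qbar/\Q)$ we have
\[
\bigl|\tau\bigl(\im(j^s\,\overline{h(j)})\bigr)\bigr|\le|j|^s\,|\tau(h(j))|,
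\]
because $\tau$ commutes with complex conjugation on $\bM$. Expanding the minors gives $|\tau(\delta h_s)|\le C_1|\tau H|$, with $C_1$ depending only on $n$. Also, with $\rho$ running over the roots of $\tau h$ with multiplicity, Landau's inequality gives
\[
|\tau\Delta|\le2^n\prod_\rho\max(1,|\rho|)\le2^n\sum_s|\tau h_s| .
\]
So if $C>2^n(2n+1)C_1$, then $|\tau(\delta\Delta)|\le 2^n(2n+1)C_1|\tau H|\le C|\tau H|$ for all $\tau$, with strict inequality in the last step when $H\neq0$.

On the other hand, multiplying the two relations \eqref{eq:both} and taking square roots shows that $C^2g_0(\alpha)g_0(\beta)\mid\alpha-\beta$. Taking norms gives $CH\mid\Delta$, and in particular $H\ne0$. Then $\delta\Delta/(CH)$ is a nonzero algebraic integer whose conjugates all have absolute value less than $1$, which is impossible.
\end{proof}

\end{document}
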